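\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PB}{\tilde{\mathcal{P}}}

\begin{document}

\title{Exact convergence rates of coarse-grained lower bounds on dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative entropy between forward and backward trajectories recorded at $n$ equal intervals bounds the mean dissipation from below, and the gap has been conjectured to close as $1/n^2$. We derive its exact leading term for nonlinear Brownian systems arbitrarily far from equilibrium. For overdamped motion the conjecture holds if and only if the force has no curl; otherwise the gap is of order $1/n$. With inertia it is of order $1/n^4$, whether or not velocities are recorded. For a chain of $N$ oscillators, driven at one end and thermostatted at the other, it is of order $1/n^{4N}$. At large $n$ these laws give tighter lower bounds from the same data.
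\end{abstract}

\maketitle

\section{Introduction}

The second law fixes the sign of the dissipation in an irreversible process, but not its size. Fluctuation relations \cite{jarzynski,crooks,seifert,chetrite} go further. They imply that the mean dissipation equals the relative entropy between the trajectories of a process and those of its time reverse \cite{kawai}. No experiment records a trajectory completely, and relative entropy can only decrease when data are discarded. An incomplete record therefore gives a lower bound, and such bounds have become a standard tool of thermodynamic inference \cite{roldan,martinez,review}.

The simplest loss of data comes from a finite sampling rate. Gomez-Marin, Parrondo and Van den Broeck \cite{source} computed the bound $I_n$ for an overdamped particle in a moving harmonic trap, observed at $n$ equal intervals. They found that $I_n$ misses the dissipated work by a term of order $1/n^2$, and conjectured the same law for continuous Markov processes in general. They also examined how the information on dissipation is shared between positions and momenta, and proposed a study of long oscillator chains. Later work has used the dependence on the sampling interval to extract dissipative time scales of jump processes \cite{cisneros}, and has evaluated it for the linear Brownian gyrator \cite{das}. Hierarchies of multi-time bounds have been shown to converge for stationary jump processes \cite{cheng}. We know of no result giving the rate of convergence for nonlinear Langevin dynamics.

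The problem is related to the integration of a random function from its samples. The best mean-square error of linear quadrature rules is known \cite{sacks,wahba,benhenni,ritter}, and the quadrature kernels and constants used below come from that theory. For nonlinear functions of a diffusion, the limit law of the trapezoidal error is also known \cite{jacod}, and Altmeyer proved that no estimator does better when the diffusion is Brownian motion \cite{altmeyer}. Clark and Cameron recognized that the area swept by a Brownian path between samples limits the accuracy of numerical schemes \cite{clark}. We borrow these ideas, but dissipation raises two further difficulties. The gap involves an exponential average rather than a mean square. Moreover, a sharp result must account for every nonlinear function of a record that is not Gaussian and need not be Markovian.

In this paper we overcome both difficulties and obtain the exponent and the coefficient of the gap. For overdamped diffusions with arbitrary force and mobility, Eqs.~(\ref{curl}) and (\ref{grad}) settle the conjecture: it is true for curl-free forces and false for all others. For an underdamped particle, Eq.~(\ref{under}) gives the exponent $4$ in both cases, and shows that velocity measurements add nothing at leading order. For a chain, Eq.~(\ref{chain}) shows that each further oscillator between the driving and the bath raises the exponent by $4$.

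Section II expresses the gap as the least cost of estimating the fluctuating dissipation from the record, and bounds this cost on both sides. Section III treats the three classes of systems in turn, and then uses the results to improve on $I_n$.

\section{Relative entropy, sampling and the missing dissipation}

Energies are measured in units of $k_BT$. Let $\PP$ be the law of the trajectory $z(t)$, $0\le t\le t_f$, in the forward experiment, and let $\av{\cdot}$ denote its average. Let $\PB$ be the law obtained by running the protocol backward and reading the resulting trajectory in reverse, with velocities inverted. For the Langevin models below, the fluctuation relation \cite{crooks,seifert,chetrite} states that
\begin{equation}\label{fr}
d\PP/d\PB=e^{\Sigma}.
\end{equation}
Here $\Sigma$ is the heat released to the bath plus the logarithm of the ratio of the initial densities of the two experiments, each evaluated at its own starting point. When both start in equilibrium, $\Sigma=W-\Delta F$ is the dissipated work.

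Some variables are measured at the times $t_i=ih$, where $h=t_f/n$ and $i=0,\dots,n$. We call the resulting record $Y_n$. The bound $I_n$ is the relative entropy between the laws of $Y_n$ under $\PP$ and $\PB$. By Eq.~(\ref{fr}), the second law has density $\av{e^{-\Sigma}|Y_n}$ with respect to the first. The gap is therefore
\begin{equation}\label{gap}
\Delta_n\equiv\av{\Sigma}-I_n=\av{\Sigma+\ln\av{e^{-\Sigma}|Y_n}}.
\end{equation}
Equivalently,
\begin{equation}\label{var}
\Delta_n=\min_\phi\av{\psi\big(\Sigma-\phi(Y_n)\big)},\qquad \psi(y)=e^{-y}-1+y,
\end{equation}
since minimizing at fixed $Y_n$ gives $\phi=-\ln\av{e^{-\Sigma}|Y_n}$. This is a form of the variational representation of relative entropy \cite{nguyen}, which also underlies neural estimators of entropy production \cite{kim}.

We make two assumptions throughout, for both experiments.

(i) Forces, potentials and noise amplitudes are smooth functions of $(z,t)$. They and each of their derivatives grow at most polynomially in $z$, uniformly in $t$. We call such functions \emph{state functions}. The logarithms of the initial densities are bounded in absolute value by polynomials.

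(ii) With $\|X\|_p=\av{|X|^p}^{1/p}$, there are constants $C$ and $a\ge1$ such that $\|\sup_t|z(t)|\|_p\le Cp^a$ for all $p\ge2$.

Assumption (ii) is a mild confinement condition. Suppose that a function $U\ge1$ grows at least as a power of $|z|$, that $\av{e^{\nu U}}$ is initially finite for some $\nu>0$, and that the drift and the squared noise amplitude of $U$ are at most $CU$. Then $\exp[\nu e^{-C(1+\nu)t}U]$ is a supermartingale by It\^o's formula, so $\sup_tU$ has an exponential tail and (ii) holds. Taking $U=1+|x|^2$ for overdamped motion, or the energy plus a constant for inertial motion, covers for instance moving and stiffening traps and quartic double wells.

For random variables we write $X=O(\epsilon)$ if $\|X\|_p\le Cp^a\epsilon$ for all $p\ge2$, with constants $C$ and $a\ge1$ independent of $n$ and of time. Orders multiply, by H\"older's inequality. A sum of $n$ martingale differences of order $\epsilon$ is $O(\epsilon\sqrt n)$. An It\^o integral of an $O(\epsilon)$ integrand over a time $\tau$ is $O(\epsilon\sqrt\tau)$, as is its running maximum. These are the Burkholder--Davis--Gundy inequalities, whose constants grow polynomially in $p$. In particular, a state function is $O(1)$ and varies by $O(h^{1/2})$ over a sampling interval.

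We first bound the gap from above. Suppose that $\Sigma=\phi_n(Y_n)+R_n$, where $R_n=O(\epsilon)$ under both $\PP$ and $\PB$, and $\epsilon\to0$ as $n\to\infty$. Then
\begin{equation}\label{upper}
\Delta_n\le\tfrac12\av{R_n^2}+O(\epsilon^3).
\end{equation}
The average of $e^{-R_n}$ need not be finite, so the proof uses a truncation. Markov's inequality with $p=2L\equiv(eC\epsilon)^{-1/a}$ gives $\PB(|R_n|>1)\le e^{-2L}$. In Eq.~(\ref{var}) choose $\phi=\min(\phi_n,L)$ and put $y=\Sigma-\phi$, so that $y\ge R_n$. On the event $G=\{|R_n|\le1,\ \phi_n\le L\}$ we have $\psi(y)\le R_n^2/2+|R_n|^3$. Since $\Sigma$ and $\phi_n$ are $O(1)$, the complement of $G$ has forward probability smaller than any power of $\epsilon$. There we use $\psi(y)\le|y|+e^{-y}$. The term $|y|$ is negligible by the Cauchy--Schwarz inequality. The term $e^{-y}$ is at most $e$ unless $R_n<-1$, and on that event the fluctuation relation gives
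\begin{equation}
\av{e^{-y}\mathbf 1_{R_n<-1}}\le e^{L}\av{e^{-\Sigma}\mathbf 1_{R_n<-1}}
=e^{L}\,\PB(R_n<-1)\le e^{-L}.
\end{equation}
This proves Eq.~(\ref{upper}). The quadrature rules $\phi_n$ used below change sign, as $\Sigma$ does, when path and protocol are reversed. Under $\PB$, $R_n$ is then minus the remainder for the backward experiment, so one estimate serves for both laws.

For the lower bound we use the truncated square $\ell_M(y)=\min(y^2,M^2)$. Since $\psi''(y)=e^{-y}$ and $\psi$ is monotonic on each half-line,
\begin{equation}\label{lower}
\psi(\epsilon y)\ge\tfrac12\epsilon^2e^{-\epsilon M}\ell_M(y).
\end{equation}
The function $\ell_M$ is bounded by $M^2$ and has Lipschitz constant $2M$. Hence $\av{\ell_M(X-\phi)}$ changes by $o(1)$, \emph{uniformly in $\phi$}, under two operations: changing $X$ by a term that tends to zero in probability, and changing the law by $o(1)$ in total variation. This device, familiar from asymptotic statistics \cite{vaart}, lets us treat all estimators at once.

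\section{Study cases}

\subsection{Overdamped Brownian particle in an arbitrary force field}\label{sec:over}

Consider a position $x\in\mathbb R^d$ obeying the It\^o equation
\begin{equation}\label{langevin}
dx=(\mu f+\nabla\cdot\mu)\,dt+\sigma\,dB,\qquad \sigma\sigma^{\mathsf T}=2\mu,
\end{equation}
with force $f(x,t)$, positive definite mobility $\mu(x,t)$ and Wiener process $B$. Every smooth diffusion with nondegenerate noise can be written in this way. If $\rho_0$ and $\tilde\rho_0$ are the initial densities of the two experiments,
\begin{equation}\label{sigma}
\Sigma=\int_0^{t_f}f\circ dx+\ln\frac{\rho_0(x(0))}{\tilde\rho_0(x(t_f))},
\end{equation}
where $\circ$ denotes the Stratonovich product. The record consists of the positions $x(t_i)$. Let $\Omega_{jk}=\partial_jf_k-\partial_kf_j$ be the curl of the force. We will show that
\begin{equation}\label{curl}
\Delta_n=\frac h4\int_0^{t_f}\av{{\rm Tr}\,(\mu\Omega\mu\Omega^{\mathsf T})}dt+o(h),
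\end{equation}
and that, when $\Omega$ vanishes identically,
\begin{equation}\label{grad}
\Delta_n=\frac{h^2}{12}\int_0^{t_f}\av{\partial_tf\cdot\mu\,\partial_tf}dt+o(h^2).
\end{equation}

We begin with the upper bounds. Write $\delta X$ for the increment of $X$ since the last sampling time. To define $\phi_n$, replace the integral in Eq.~(\ref{sigma}) by $\frac12\sum_i(f_i+f_{i+1})\cdot(x_{i+1}-x_i)$, where the subscript $i$ means evaluation at $t_i$. The remainder is $R_n=\sum_iR_{n,i}$, with
\begin{equation}\label{area}
R_{n,i}=\frac12\int_{t_i}^{t_{i+1}}(\delta f\cdot dx-\delta x\cdot df).
\end{equation}
The It\^o corrections of the two terms cancel.

The drift contributions to Eq.~(\ref{area}) have the form $\int X'\,\delta X\,dt$, with state functions $X$ and $X'$. Such an integral equals $X'_i\int(t_{i+1}-t)\,dX+O(h^2)$, which is a martingale difference of order $h^{3/2}$ plus $O(h^2)$. In the noise contributions we insert $\delta f=(\delta x\cdot\nabla)f+O(h)$ and $\delta x=\sigma\,\delta B+O(h)$, and freeze the coefficients at $t_i$. This costs another martingale difference of order $h^{3/2}$. Thus
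\begin{equation}\label{local1}
R_{n,i}=\frac12\int_{t_i}^{t_{i+1}}\delta B\cdot(\sigma^{\mathsf T}\Omega\sigma)_i\,dB+e_i,
\end{equation}
with $e_i=O(h^{3/2})$ and $\sum_ie_i=O(h)$. The leading terms are martingale differences of variance $\frac12h^2\av{{\rm Tr}\,(\mu\Omega\mu\Omega^{\mathsf T})_i}$. Hence $R_n=O(h^{1/2})$, and Eq.~(\ref{upper}) bounds $\Delta_n$ by the right-hand side of Eq.~(\ref{curl}).

If $\Omega=0$, then $f=-\nabla V$. Up to a function of the end points, $\Sigma$ is the integral of the power $w(t)=\partial_tV(x(t),t)$. We now apply the trapezoidal rule to $\int w\,dt$. With $u=(t-t_i)/h$, integration by parts gives
\begin{equation}\label{local2}
R_{n,i}=h\int_{t_i}^{t_{i+1}}(\tfrac12-u)\,dw
=-h\,(\sigma^{\mathsf T}\partial_tf)_i\cdot\int_{t_i}^{t_{i+1}}(\tfrac12-u)\,dB+e_i.
\end{equation}
Freezing the noise amplitude costs a martingale difference of order $h^2$. The drift of $w$ contributes only $O(h^{5/2})$, because $\frac12-u$ has zero mean. So $e_i=O(h^2)$ and $\sum_ie_i=O(h^{3/2})$, while the leading terms have variance $\frac16h^3\av{(\partial_tf\cdot\mu\,\partial_tf)_i}$. Hence $R_n=O(h)$, and Eq.~(\ref{upper}) bounds $\Delta_n$ by the right-hand side of Eq.~(\ref{grad}).

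The two lower bounds are proved together. Given the record, the pieces of trajectory between sampling times are independent, so Eq.~(\ref{gap}) splits as
\begin{equation}\label{split}
\Delta_n=\sum_{i=0}^{n-1}\av{\Gamma_h(x_i,t_i)},\qquad
\Gamma_h(x,t)=\inf_\phi\av{\psi\big(R-\phi(Z)\big)}_{x,t}.
\end{equation}
Here the particle starts from $x$ at time $t$, $R$ is the remainder over $[t,t+h]$, and $Z=h^{-1/2}[x(t+h)-x]$.

Let $h\to0$ along any convergent sequence of starting points and times. The particle leaves a fixed ball around the limit point with vanishing probability. In view of Eq.~(\ref{lower}), we may therefore modify the coefficients outside the ball, making them bounded with bounded derivatives and making $\mu$ uniformly positive. Put $\hat B_u=h^{-1/2}(B_{t+uh}-B_t)$. Equations (\ref{local1}) and (\ref{local2}) give $R/\epsilon-\Xi\to0$ in probability, where, respectively,
\begin{equation}
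\epsilon=h,\quad \Xi=\frac12\int_0^1\hat B\cdot\sigma^{\mathsf T}\Omega\sigma\,d\hat B;
\qquad\quad
\epsilon=h^{3/2},\quad \Xi=-\sigma^{\mathsf T}\partial_tf\cdot\int_0^1(\tfrac12-u)\,d\hat B .
\end{equation}
The coefficients are evaluated at the limit point.

We also have $Z-\sigma\hat B_1\to0$, but this is not enough, since $\phi$ could amplify the small difference. We need convergence in total variation. By the parametrix expansion of the transition density \cite{friedman}, the total variation distance between the displacement over a time $\tau$ and a centered Gaussian of covariance $2\mu\tau$ vanishes as $\tau\to0$, uniformly in the starting point at which $\mu$ is evaluated. Fix $u_0<1$ and apply this to the last fraction $1-u_0$ of the interval. Given $\hat B$ on $[0,u_0]$, the law of $Z$ is then close in total variation to a Gaussian with mean $\sigma\hat B_{u_0}+o(1)$ and covariance $2\mu(1-u_0)+o(1)$. It follows that the joint law of $(\hat B|_{[0,u_0]},Z)$ converges in total variation to that of $(\hat B|_{[0,u_0]},\sigma\hat B_1)$.

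Now use Eq.~(\ref{lower}). Replace $R/\epsilon$ by the integral $\Xi$ stopped at $u_0$, replace $Z$ by $\sigma\hat B_1$, and restore the full integral. The total error is at most $CM\sqrt{1-u_0}+o(1)$, uniformly in $\phi$. Letting $u_0\to1$, we obtain
\begin{equation}\label{localbound}
\liminf_{h\to0}\epsilon^{-2}\Gamma_h\ge\frac12\inf_\phi\av{\ell_M\big(\Xi-\phi(\hat B_1)\big)}.
\end{equation}
For any $X$ of finite variance, $\inf_c\av{\ell_M(X-c)}$ increases to that variance as $M\to\infty$, because the minimizers stay bounded and Fatou's lemma applies. The right-hand side of Eq.~(\ref{localbound}) thus tends to half the mean conditional variance of $\Xi$ given $\hat B_1$. The map $\hat B_u\mapsto\hat B_1-\hat B_{1-u}$ preserves the Wiener measure and the end point, and changes the sign of $\Xi$ in both cases. Hence $\langle\Xi|\hat B_1\rangle=0$, and $\liminf\epsilon^{-2}\Gamma_h\ge\av{\Xi^2}/2$.

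Finally, write the sum in Eq.~(\ref{split}) as $h^{-1}$ times an integral over $t$, with $t_i$ the last sampling time before $t$. Since $(x_i,t_i)\to(x(t),t)$ almost surely, Fatou's lemma gives lower bounds that match the upper ones. This proves Eqs.~(\ref{curl}) and (\ref{grad}).

The position has full support at all times, so there are exactly three possibilities. If the curl is nonzero anywhere, the gap is of order $1/n$ and the conjecture fails. If the force is curl-free and depends on time, the gap is of order $1/n^2$. If it is curl-free and static, $\Sigma$ depends only on the end points and the gap is zero. In particular, the conjectured rate holds for every diffusion on the line satisfying (i) and (ii), even if the protocol acts on the mobility.

Two solvable cases provide checks. For $\mu=1$ and a trap of stiffness $k_0$ dragged uniformly over a distance $z_0$, Eq.~(\ref{grad}) gives $k_0^2z_0^2t_f/(12n^2)$, the value found in Ref.~\cite{source}. Next take $d=2$, $\mu=1$ and $f=-k_0x+\omega x^\perp$, where $x^\perp$ is $x$ rotated by a right angle. Start both experiments from the Gibbs density of the trap, which is stationary. The sampled process is a Gaussian Markov chain, and time reversal changes the sign of $\omega$. This gives
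\begin{equation}
I_n=\frac{4n\sin^2\omega h}{e^{2k_0h}-1}=\frac{2\omega^2t_f}{k_0}-2\omega^2t_fh+O(h^2),
\end{equation}
in agreement with Eq.~(\ref{curl}), since ${\rm Tr}\,\Omega\Omega^{\mathsf T}=8\omega^2$.

The plausibility argument of Ref.~\cite{source} compares the mean forward and backward paths between two samples. With a curl, the two experiments also differ in the sense in which the path winds during that interval, and this effect is the larger one.

\subsection{Underdamped Brownian particle in an arbitrary force field}\label{sec:under}

We now give the particle a mass $m$ and a constant friction coefficient $\lambda$:
\begin{equation}
dx=v\,dt,\qquad m\,dv=[f(x,t)-\lambda v]\,dt+\sqrt{2\lambda}\,dB .
\end{equation}
Both experiments start with Maxwellian velocities independent of the position, as in equilibrium. The kinetic energy then drops out of $\Sigma$, and Eq.~(\ref{sigma}) holds with the initial densities of the position. We will show that
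\begin{equation}\label{under}
\Delta_n=\frac{\lambda h^4}{720\,m^2}\int_0^{t_f}\av{|\partial_tf-\Omega v|^2}dt+o(h^4),
\end{equation}
both for a record of $(x,v)$ and for a record of $x$ alone.

The second record is not Markovian, so Eq.~(\ref{split}) is unavailable. We use a different argument, in a form general enough to serve for the chain as well. Suppose that the time derivatives $x^{(k)}$ with $k<r$ are state functions, and that
\begin{equation}\label{smooth}
dx^{(r-1)}=b\,dt+s\,dB,
\end{equation}
with a state function $b$ and a constant $s>0$. Let the record consist of $x^{(k)}(t_i)$ for $k<q$, where $1\le q\le r$.

Consider the functions $\zeta$ of period one that have $r$ square-integrable weak derivatives and satisfy $\zeta^{(k)}(0)=0$ for $k<q$. They form a Hilbert space with squared norm $\int_0^1(\zeta^{(r)})^2du$. Let $\eta$ be the unique element such that $\int_0^1\eta^{(r)}\zeta^{(r)}du=\int_0^1\zeta\,du$ for every $\zeta$, and define
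\begin{equation}\label{kernel}
\kappa=\eta^{(r)},\qquad c_{r,q}=\int_0^1\kappa^2du=\int_0^1\eta\,du>0 .
\end{equation}
The kernel $\kappa$ is periodic with zero mean, and $\eta$ is even by uniqueness. Integration by parts shows that the defining condition is equivalent to
\begin{equation}\label{natural}
(-1)^r\kappa^{(r)}=1\ \text{ on }(0,1),\qquad
\kappa^{(j)}(0^+)=\kappa^{(j)}(1^-)\ \text{ for }0\le j\le r-1-q .
\end{equation}
Because $\kappa$ has zero mean, any state function $X$ satisfies
\begin{equation}\label{zero}
\int_0^{t_f}\kappa(t/h)X\,dt=O(h^{1/2}).
\end{equation}

Suppose now that $\Sigma=\phi_n(Y_n)+R_n$, where $R_n=O(h^r)$ under both laws and
\begin{equation}\label{form}
R_n=h^r\big[\Xi_n+\Theta+O(h^{1/2})\big],\qquad
\Xi_n=\int_0^{t_f}\kappa(t/h)\,g\cdot dB .
\end{equation}
Here $g$ is a state function determined by $t,x,\dots,x^{(r-1)}$, and $\Theta=O(1)$ is a functional of the path $x$ that does not depend on $n$. We claim that
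\begin{equation}\label{general}
\Delta_n=\frac{c_{r,q}}2\,h^{2r}\int_0^{t_f}\av{|g|^2}dt+o(h^{2r}).
\end{equation}

The proof uses one approximation fact. Under any law on continuous paths, a fixed functional of $x$ in $L^1$ or $L^2$ is a limit, in that norm, of functions of $Y_n$. Indeed, it can be approximated by a bounded continuous function of finitely many positions, and the corresponding times can be moved to the nearest sampling times. For a prescribed accuracy the approximants are bounded uniformly in $n$.

The It\^o isometry gives $\av{\Xi_n^2}\to c_{r,q}\int\av{|g|^2}dt$. Apply Eq.~(\ref{upper}) to the estimator $\phi_n+h^r\Theta_n$, where $\Theta_n(Y_n)$ is a uniformly bounded approximant of $\Theta$. Since its accuracy is arbitrary, this proves the upper bound in Eq.~(\ref{general}).

For the lower bound we use Eq.~(\ref{lower}) and absorb $\Theta$ into $\phi$, up to $o(1)$. We have $\av{\ell_M(\Xi_n)}\ge\av{\Xi_n^2}-\av{\Xi_n^4}/M^2$, and $\av{\Xi_n^4}$ is bounded. It therefore suffices to show that, for each $M$,
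\begin{equation}\label{unpred}
\inf_\phi\av{\ell_M\big(\Xi_n-\phi(Y_n)\big)}\ge\av{\ell_M(\Xi_n)}-o(1).
\end{equation}
In words, the record does not help to predict $\Xi_n$. We prove this in three steps.

First we change the law. Let $\PP_0$ be the law of $x$ obtained by setting $b=0$ in Eq.~(\ref{smooth}), with the same distribution of $x(0),\dots,x^{(r-1)}(0)$. Under $\PP_0$, the process $B'_t=[x^{(r-1)}(t)-x^{(r-1)}(0)]/s$ is a Wiener process independent of these initial values. Under $\PP$, it is a Wiener process plus the integral of the adapted drift $b/s$. Since $\int|b|^2dt<\infty$ almost surely, the law of $x$ under $\PP$ has a density $\varrho$ with respect to $\PP_0$ \cite{liptser}. Let $\PP'_n$ be the law whose density is the conditional average of $\varrho$ given $Y_n$, taken under $\PP_0$. By the approximation fact, $\PP'_n$ converges in total variation to the law of $x$ under $\PP$.

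Second, we construct components of the noise that the record does not see. Divide $[0,t_f]$ into $J$ equal windows, starting at times $\tau_j$. Let $\gamma_j(t)\in[0,1]$ be smooth, supported inside window $j$, and equal to one on all but a fraction $1/J$ of it. Define
\begin{equation}
\eta_j(t)=h^r\gamma_j(t)\,\eta(t/h),\qquad \xi_j=\int_0^{t_f}\eta_j^{(r)}(t)\,dB'_t .
\end{equation}
Under $\PP_0$ and at fixed initial values, the $\xi_j$ and the record are jointly Gaussian. The covariance of matching components of $\xi_j$ and $x^{(k)}(t_i)$ is
\begin{equation}
s\int_0^{t_i}\frac{(t_i-t)^{r-1-k}}{(r-1-k)!}\,\eta_j^{(r)}(t)\,dt=s\,\eta_j^{(k)}(t_i)=0\qquad(k<q),
\end{equation}
and different components are independent. So the $\xi_j$ form a centered Gaussian family independent of $Y_n$. This remains true under $\PP'_n$, whose density depends only on $Y_n$.

Let $g_j(Y_n)$ be approximants converging to $g(\tau_j)$ in $L^2(\PP)$, and put $\Xi'_n=\sum_jg_j\cdot\xi_j$. Under $\PP'_n$ this variable is a centered Gaussian given $Y_n$. Shifting a centered Gaussian cannot lower the average of $\ell_M$. Hence Eq.~(\ref{unpred}) holds for $\Xi'_n$, exactly under $\PP'_n$ and up to $o(1)$ under $\PP$.

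Third, we compare $\Xi'_n$ with $\Xi_n$. At fixed $J$, Leibniz's rule gives $\eta_j^{(r)}=\gamma_j\kappa(t/h)+O(h)$. By Eq.~(\ref{zero}), the drift of $B'$ contributes only $O(h^{1/2})$ to $\xi_j$. Therefore, in $L^1(\PP)$,
\begin{equation}
\Xi'_n=\int_0^{t_f}\kappa(t/h)\sum_j\gamma_j(t)\,g(\tau_j)\cdot dB+o(1).
\end{equation}
By the It\^o isometry, the mean-square distance of this integral from $\Xi_n$ vanishes as $J\to\infty$, uniformly in $n$. Taking $n\to\infty$ and then $J\to\infty$ proves Eq.~(\ref{unpred}), and with it Eq.~(\ref{general}).

We return to the underdamped particle, for which $r=2$ and $s=\sqrt{2\lambda}/m$. For both $q=1$ and $q=2$, Eq.~(\ref{natural}) is solved on $[0,1]$ by
\begin{equation}
\eta=\frac{u^2(1-u)^2}{24},\qquad \kappa=\frac1{12}-\frac{u(1-u)}2,\qquad c_{2,q}=\frac1{720}.
\end{equation}
It remains to verify Eq.~(\ref{form}). We use the trapezoidal rule of Eq.~(\ref{area}), which needs only positions. With $\dot f=\partial_tf+(v\cdot\nabla)f$, its remainder is
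\begin{equation}
R_{n,i}=\frac12\int_{t_i}^{t_{i+1}}\!\!\int_{t_i}^{t_{i+1}}{\rm sgn}(t'-t)\,\dot f(t)\cdot v(t')\,dt\,dt' .
\end{equation}
Insert $\dot f=\dot f_i+\delta\dot f$ and $v=v_i+\delta v$. The constant term vanishes. After integration by parts, the linear terms give
\begin{equation}\label{linear}
\frac12\int_{t_i}^{t_{i+1}}(t-t_i)(t_{i+1}-t)\,(\dot f_i\cdot dv-v_i\cdot d\dot f).
\end{equation}
The bilinear term is $O(h^3)$. Given the past up to $t_i$, the average of $\delta\dot f(t)\cdot\delta v(t')$ is a multiple of $\min(t,t')-t_i$, plus $O(h^{3/2})$. The first part is symmetric in $t$ and $t'$ and integrates to zero. The bilinear term is thus a martingale difference of order $h^3$ plus $O(h^{7/2})$, and its sum over $i$ is $O(h^{5/2})$. Replacing $\dot f_i$ and $v_i$ by their running values in Eq.~(\ref{linear}) also costs $O(h^{5/2})$ in total. In It\^o form,
\begin{equation}
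R_n=h^2\int_0^{t_f}\Big[\kappa(t/h)-\frac1{12}\Big](v\cdot d\dot f-\dot f\cdot dv)+O(h^{5/2}).
\end{equation}
The constant $-1/12$ produces the functional $\Theta$. The noise part of $v\cdot d\dot f-\dot f\cdot dv$ is $s(\Omega v-\partial_tf)\cdot dB$, and its drift is negligible in the $\kappa$ term by Eq.~(\ref{zero}). So Eq.~(\ref{form}) holds with $g=s(\Omega v-\partial_tf)$, and Eq.~(\ref{under}) follows.

Inertia thus removes the slow convergence caused by a curl, which now enters at the same order as the time dependence of the force. Velocity measurements leave even the coefficient unchanged. For a curl-free force, the leading terms of Eq.~(\ref{under}) and of Eq.~(\ref{grad}) with $\mu=1/\lambda$ cross at $h=\sqrt{60}\,m/\lambda$. This suggests that the faster law sets in once the sampling resolves the velocity relaxation time.

\subsection{Chain of oscillators between the driving and the bath}\label{sec:chain}

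Our last system consists of $N$ oscillators on a line, with energy
\begin{equation}
H=\sum_{j=1}^N\Big[\frac{mv_j^2}2+U_j(x_j)\Big]+\frac K2\sum_{j=1}^{N-1}(x_{j+1}-x_j)^2+V(x_1,t).
\end{equation}
Here $K>0$, and the potentials $U_j$ and $V$ may be anharmonic. The protocol acts on oscillator $1$, while only oscillator $N$ feels the friction $\lambda$ and the thermal noise. For $N=2$ and harmonic potentials, this is the coupled system of Ref.~\cite{source} with a smooth protocol in place of the quench. Both experiments start in equilibrium, so
\begin{equation}
\Sigma=\int_0^{t_f}w\,dt-\Delta F,\qquad w=\partial_tV(x_1,t).
\end{equation}
We record the first $q$ entries of the list $(x_1,v_1,x_2,v_2,\dots,x_N,v_N)$.

The time derivative of each entry but the last equals the next entry multiplied by $1$ or $K/m$, plus a function of time and of the entries before that next one. By induction, $x_1^{(k)}$ is a nonzero constant times entry $k+1$, plus a function of time and of the first $k$ entries. The record is therefore equivalent to that of $x_1^{(k)}(t_i)$ with $k<q$. Moreover, $x_1$ obeys Eq.~(\ref{smooth}) with
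\begin{equation}
r=2N,\qquad s=\Big(\frac Km\Big)^{N-1}\frac{\sqrt{2\lambda}}m .
\end{equation}

To obtain Eq.~(\ref{form}) we use a quadrature of Euler--Maclaurin type, as in Ref.~\cite{benhenni}. Integrating by parts $r$ times and using Eq.~(\ref{natural}),
\begin{equation}\label{em}
\int_{t_i}^{t_{i+1}}w\,dt=h^r\int_{t_i}^{t_{i+1}}\kappa(t/h)\,dw^{(r-1)}
+\sum_{k=0}^{r-1}(-1)^{r-k}h^{k+1}\Big[\kappa^{(r-1-k)}(t/h)\,w^{(k)}(t)\Big]_{t_i^+}^{t_{i+1}^-}.
\end{equation}
The terms with $k<q$ are functions of the record. Those with $k\ge q$ telescope when summed over $i$, by the matching conditions in Eq.~(\ref{natural}). They leave constant multiples of $h^{k+1}w^{(k)}$ at $t=0$ and $t=t_f$.

At each end, replace $w$ in these leftover terms by the polynomial of degree $r-1$ through its $r$ nearest sampled values. Near that end, $w$ differs from its Taylor polynomial of degree $r-1$ by $O(h^{r-1/2})$, since $w^{(r-1)}$ is a state function. The replacement therefore changes $h^kw^{(k)}$ by $O(h^{r-1/2})$, and costs $O(h^{r+1/2})$ in all. The resulting rule depends only on the record. It treats the two directions of time alike, because $\eta$ is even.

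The noise part of $dw^{(r-1)}$ is $s\,\partial_x\partial_tV\,dB$, and the drift is again negligible by Eq.~(\ref{zero}). Hence Eq.~(\ref{form}) holds with $\Theta=0$ and $g=s\,\partial_x\partial_tV$. Equation (\ref{general}) gives
\begin{equation}\label{chain}
\Delta_n=c_{2N,q}\,\frac{\lambda}{m^2}\Big(\frac Km\Big)^{2N-2}h^{4N}
\int_0^{t_f}\av{(\partial_x\partial_tV)^2}dt+o(h^{4N}).
\end{equation}

The constants for the smallest and the largest record are explicit. For $q=1$, Eq.~(\ref{natural}) is solved by $\eta=(-1)^r[\mathcal B_{2r}(u)-\mathcal B_{2r}(0)]/(2r)!$, where $\mathcal B_{2r}$ is the Bernoulli polynomial. For $q=r$ it is solved by $\eta=u^r(1-u)^r/(2r)!$. Therefore
\begin{equation}
c_{r,1}=\frac{|\mathcal B_{2r}(0)|}{(2r)!},\qquad
c_{r,r}=\frac{(r!)^2}{(2r)!\,(2r+1)!}.
\end{equation}
In addition, $\eta$ is even and $r-1$ times continuously differentiable, so its odd derivatives of order below $r$ vanish at the origin. The solution for $q=2j-1$ is then also the solution for $q=2j$:
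\begin{equation}
c_{r,2j-1}=c_{r,2j}.
\end{equation}

The roles of the different variables can now be read off. The exponent is fixed by the distance between the driving and the bath, and the position of the driven oscillator alone attains it. Recording further oscillators can only lower the coefficient. The velocity of the last recorded oscillator does not affect it. For two oscillators the gap decays as $1/n^8$, with $c_{4,1}=1/1\,209\,600$ and $c_{4,4}=1/25\,401\,600$. Observing the entire phase space instead of $x_1$ thus gains a factor of exactly $21$ at leading order.

\subsection{A tighter bound from the same record}

In each case above, either the gap vanishes for all $n$, or $\Delta_n=An^{-\alpha}[1+o(1)]$ with $A>0$ and a known exponent $\alpha$. Having the exact leading term, and not only an upper estimate, allows a Richardson extrapolation that stays below the true dissipation. A record with $2n$ intervals contains one with $n$ intervals, so it determines
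\begin{equation}
I^{\theta}_{2n}=I_{2n}+\theta\,(I_{2n}-I_n).
\end{equation}
Since $\Delta_n/\Delta_{2n}\to2^\alpha$, we have
\begin{equation}
\av{\Sigma}-I^\theta_{2n}=\big[1-\theta(2^\alpha-1)+o(1)\big]\Delta_{2n}.
\end{equation}
For every $0<\theta<1/(2^\alpha-1)$ and all sufficiently large $n$, it follows that
\begin{equation}\label{better}
\av{\Sigma}>I^\theta_{2n}>I_{2n}.
\end{equation}
Any prescribed fraction of the gap, short of all of it, can be removed in this way. The threshold is sharp, since a larger $\theta$ eventually overestimates the dissipation. For overdamped motion, every $0<\theta<1/3$ is admissible without knowing whether the force has a curl.

The exponent is itself determined by the statistics of the record, because $(I_{2n}-I_n)/(I_{4n}-I_{2n})\to2^\alpha$.

\section{Conclusions}

The dissipation missed by a sampled record is, to leading order, half the least mean-square error with which the record determines the fluctuating dissipation. We have proved this for three classes of nonlinear Brownian systems and computed the error in each. The $1/n^2$ law conjectured in Ref.~\cite{source} is correct for overdamped motion under time-dependent conservative forces. A curl slows the convergence to $1/n$, while inertia speeds it up to $1/n^4$, and a chain of $N$ oscillators to $1/n^{4N}$. Finite sampling is therefore most harmful for overdamped systems with circulating forces. In every case the leading term can be used to tighten the bound.

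These results are asymptotic. Our proofs do not say how large $n$ must be for Eq.~(\ref{better}) to hold in a given system. We have assumed exact measurements and have not addressed the estimation of $I_n$ from finitely many trajectories. For inertial systems the proof of the lower bound uses a constant $s$ in Eq.~(\ref{smooth}), so position-dependent friction and anharmonic coupling springs remain to be treated.

\end{document}
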